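\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{cons}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathbf}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\renewcommand{\SS}{\mathbb S}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HML}{\mathrm{HML}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
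\newcommand{\Sp}{\cat{Sp}}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\CAlg}{\cat{CAlg}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}

\title[Rigidity of the comparison of HML and THH]{Rigidity of the comparison between MacLane homology and topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Horel and Ramzi constructed an equivalence $\HML\simeq\THH$ of lax symmetric monoidal functors. We determine the space of all such equivalences. With coefficients in a bimodule it is contractible. Without coefficients it is $\Zh\times S^1$, and for commutative rings the natural $E_\infty$-equivalences form the space $\Zh\times S^1\times\{\pm1\}$. We then prove that the products on MacLane homology determine the cyclotomic structure: up to reversing the circle, $\THH$ is the only lax symmetric monoidal lift of $\HML$ to cyclotomic spectra with a nontrivial circle action. We also compute the natural endomorphisms of $\THH$ as a functor on ring spectra.
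\end{abstract}

\maketitle

\section*{Introduction}

The MacLane homology groups of a ring were identified with its topological Hochschild homology groups by Pirashvili and Waldhausen \cite{PW}. Horel and Ramzi, by proving a conjecture from \cite{FPSVW} on the $Q$-construction, obtained an equivalence
\[\epsilon:\HML(A,M)\xrightarrow{\ \simeq\ }\THH(A,M)\]
of lax symmetric monoidal functors from pairs (a discrete ring and a bimodule) to spectra \cite[Theorem 7.1]{HR}. For a commutative ring $R$, it gives a natural equivalence of $E_\infty$ rings $\HML(R)\simeq\THH(R)$.

This theorem leaves two questions. The first is whether $\epsilon$ is the only such equivalence. The second concerns the circle action and the Frobenius maps of $\THH(A)$, which are not visible in the definition of $\HML(A)$. They can be transported along $\epsilon$, but it is not clear that the result is intrinsic to MacLane homology. We answer both questions, taking the existence of $\epsilon$ as our starting point.

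Write $\Nat$ for the spectrum of natural transformations, and $\Map^\otimes$ for the space of transformations of lax symmetric monoidal functors.

\begin{main}\label{A}
View $\HML$ and $\THH$ as functors of a discrete ring and a bimodule.
\begin{enumerate}
\item The space $\Map^\otimes(\HML,\THH)$ is contractible.
\item Evaluation at $1\in\HML(\ZZ,\ZZ)$ is an equivalence $\Nat(\HML,\THH)\simeq\THH(\ZZ)$. In particular, every natural equivalence, multiplicative or not, is homotopic to $\epsilon$ or $-\epsilon$.
\end{enumerate}
\end{main}

Without coefficients, the circle $\TT$ acts, so one can only hope for uniqueness up to rotation. This turns out to be false. Let $\GG=\Map_{\CAlg}(\SS^\TT,\SS)$. It is a commutative group with identity component $\TT$ and $\pi_0\GG\cong\Zh$, and each $g\in\GG$ defines an automorphism $\rho(g)$ of $\THH$.

\begin{main}\label{B}
View $\HML$ and $\THH$ as functors of a discrete ring.
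\begin{enumerate}
\item On associative rings, $g\mapsto\rho(g)\epsilon$ is an equivalence $\GG\simeq\Map^\otimes(\HML,\THH)$. In particular, every multiplicative transformation is an equivalence.
\item On commutative rings, $(g,d)\mapsto\rho(g)\psi^d\epsilon$ identifies $\GG\times\ZZ$ with the space of natural $E_\infty$-maps $\HML(R)\to\THH(R)$. Here $\psi^d$ is the Adams operation. The equivalences are the maps with $d=\pm1$.
\end{enumerate}
\end{main}

By a \emph{cyclotomic refinement} of $\HML$ we mean a lax symmetric monoidal functor to cyclotomic spectra, in the sense of \cite{NS}, whose underlying lax symmetric monoidal functor to spectra is equivalent to $\HML$. Its \emph{reverse} is its pullback along the automorphism $z\mapsto z^{-1}$ of $\TT$.

\begin{main}\label{C}
Consider cyclotomic refinements of $\HML$ with a nontrivial circle action, up to equivalence.
\begin{enumerate}
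\item On commutative rings, $\THH$ is the only one.
\item On associative rings there are exactly two, $\THH$ and its reverse.
\item In both cases, the monoid of multiplicative cyclotomic endomorphisms of $\THH$ is the discrete group $\Zh/\ZZ$.
\end{enumerate}
\end{main}

The hypothesis is needed to exclude, for instance, the trivial cyclotomic structure. Reversal does not change topological cyclic homology, so $\mathrm{TC}$ of rings is determined by the functor $\HML$ and its products.

The closest earlier result is due to Ramzi \cite{Ram}, who reports that Efimov found it independently. It says that $\THH$, as a functor on \emph{stable categories}, has endomorphism spectrum $\SS[\TT]$ and monoid of multiplicative endomorphisms $\GG$. Also for stable categories, Harpaz, Nikolaus and Saunier \cite{HNS} give a universal property of $\THH$ with coefficients, and Blumberg, Gepner and Tabuada \cite{BGT} prove that the multiplicative trace is unique. These results do not apply to transformations which are only given on rings, and the case of ring spectra is explicitly left open in \cite{Ram}. Corollary \ref{coro:k} settles that case. From \cite{Ram} we borrow the idea of comparing the Day convolution square of $\THH$ with $\THH^\TT$.

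Our additive computation is a homotopy coherent counterpart of Wahl's computation of formal operations on Hochschild complexes \cite{Wahl}; see Klamt \cite{Kla} for commutative algebras. It relies on a vanishing lemma of Pirashvili \cite{Pir} and an acyclicity result of Markl \cite{Mar}. Theorem \ref{C} should be compared with the uniqueness of the multiplicative Tate diagonal \cite[Section III.3]{NS}. The difference is that we do not assume that the Frobenius maps come from a diagonal, or that the circle action comes from a cyclic object.

Here is the plan of the paper.
\begin{itemize}
\item Section \ref{sec:nat} collects tools for computing natural transformations.
\item Section \ref{sec:circle} describes the group $\GG$ and its $p$-adic variants.
\item Section \ref{sec:ops} computes the operations on $\THH$ of associative algebras.
\item Section \ref{sec:frob} computes the multiplicative maps $\THH\to\THH^{tC_p}$.
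\item Section \ref{sec:comm} treats commutative rings, which need a different argument.
\item Section \ref{sec:concl} deduces the three theorems.
\item Appendix \ref{app} proves Markl's result in the form that we use.
\end{itemize}

\section*{Conventions}

Categories are $\infty$-categories. We enlarge the universe so that the sources of our functors are small. We write $\Map$ and $\map$ for mapping spaces and spectra, and $\CAlg$ for the category of $E_\infty$ rings. An unadorned tensor product of spectra is taken over $\SS$. We abbreviate $\THH$ to $T$, and $U$ denotes an underlying spectrum functor. The tensor product of commutative rings is their coproduct, so lax symmetric monoidal functors from commutative rings to spectra are the same as functors to $\CAlg$.

We use the following standard facts.
\begin{enumerate}
\item[(T1)] For algebras over an $E_\infty$ ring $k$, we have $T(B\otimes_kA)\simeq T(B)\otimes_{T(k)}T(A)$. For a monoid $\Pi$, we have $T(k[\Pi])\simeq T(k)\otimes|B^{cy}\Pi|_+$. Both formulas also hold with coefficients.
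\item[(T2)] The Frobenius $\varphi_p$ of $T(\SS[\Pi])$ is induced by the usual homeomorphism $|B^{cy}\Pi|\cong|B^{cy}\Pi|^{C_p}$ \cite[Lemma IV.3.1]{NS}. If $\Pi$ is free, the components of $|B^{cy}\Pi|$ are indexed by cyclic words. The empty word gives a point, and a word of length $m>0$ with symmetry group $C_r$ gives $\TT\times_{C_r}\Delta^{m-1}$.
\item[(T3)] For a graded ring $S$ there is a natural equivariant decomposition $T(S)=\bigoplus_wT(S)_w$ by weight, and $\varphi_p$ multiplies weights by $p$ \cite[Appendix A]{AMMN}.
\item[(T4)] For $R$ commutative, $\eta:R\to T(R)$ exhibits $T(R)$ as the tensor of $R$ with $\TT$ in $\CAlg$ \cite{MSV}. The operation $\psi^d$ is induced by $z\mapsto z^d$.
\item[(T5)] If a spectrum $Y$ with $C_p$-action maps to a tower $(Y_m)$ and the connectivity of $Y\to Y_m$ tends to infinity, then $Y^{tC_p}\simeq\lim Y_m^{tC_p}$; see the proof of \cite[Lemma I.2.6]{NS}.
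\end{enumerate}

\section{Natural transformations}\label{sec:nat}

In this section we gather some formal tools. We will often use that, for an adjunction $L\dashv R$,
\begin{equation}\label{eq:adj}
\Nat(F\circ R,G)\simeq\Nat(F,G\circ L).
\end{equation}

\subsection{Linear functors}\label{sub:lin}

Let $k$ be an $E_\infty$ ring and let $\cat V\subset\Mod_k$ be one of the following:
\begin{enumerate}
\item[(a)] the category of all $k$-modules;
\item[(b)] the category of connective $k$-modules, where $k$ is connective;
\item[(c)] the category of torsion-free abelian groups, where $k=\ZZ$.
\end{enumerate}
A functor $\cat V\to\Sp$ is called \emph{linear} if it is exact in case (a), and if it is additive in cases (b) and (c). It is called \emph{negligible} if it is constant, or of the form $V\mapsto H(V,V)$ for a bifunctor $H$ with $H(0,-)\simeq H(-,0)\simeq0$. Part (2) of the next lemma is Pirashvili's vanishing lemma.

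\begin{lemm}\label{lemm:lin}
Let $F:\cat V^{n+1}\to\Sp$ be a functor and let $D=\Nat(V_0\otimes\dots\otimes V_n,F)$.
\begin{enumerate}
\item If $F$ is linear in each variable, evaluation at $1\otimes\dots\otimes1$ is an equivalence $D\simeq F(k,\dots,k)$.
\item If there is an $i$ such that $F$ is negligible in $V_i$ for all values of the other variables, then $D\simeq0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We can compute $D$ one variable at a time, so we may assume $n=0$.

In case (a), part (1) is the stable Yoneda lemma. In the other cases $U$ is connective, and $\Omega^\infty$ identifies additive functors from $\cat V$ to connective spectra with product-preserving functors to spaces \cite[Section 2]{GGN}. Hence
\[\Map(U,F)\simeq\Map(U,\tau_{\geq0}F)\simeq\Map(\Map(k,-),\Omega^\infty F)\simeq\Omega^\infty F(k),\]
and we apply this to all shifts of $F$.

If $F$ is constant, (2) holds because the colimit of $U$ is $U(0)=0$. Otherwise, we apply \eqref{eq:adj} to the diagonal, which is left adjoint to $\oplus$, and then to the left adjoints of the two projections. This gives
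\[D\simeq\Nat(U\mathrm{pr}_1\oplus U\mathrm{pr}_2,H)\simeq\Nat(U,H(-,0))\oplus\Nat(U,H(0,-))\simeq0.\qedhere\]
\end{proof}

\subsection{Multiplicative transformations}

In a presentably symmetric monoidal category with unit $\mathbf 1$, we write $P^\vee$ for the internal hom from $P$ to $\mathbf 1$.

\begin{lemm}\label{lemm:dual}
Let $\theta:P\to P'$ be a map of commutative algebras such that $\theta^\vee$ is an equivalence. Then $\theta$ induces an equivalence on spaces of commutative algebra maps to $\mathbf 1$.
\end{lemm}

\begin{proof}
The maps inverted by $(-)^\vee$ are closed under colimits and under tensoring with any object. They are therefore preserved by the free commutative algebra monad $\mathbb P$. By the monadic resolution, the space of algebra maps $P\to\mathbf 1$ is naturally the totalization of a cosimplicial space with terms $\Map(\mathbb P^{\circ n}P,\mathbf 1)$. The map $\theta$ induces an equivalence on each term.
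\end{proof}

\begin{prop}\label{prop:mult}
Let $F,G:\cat C\to\Sp$ be lax symmetric monoidal functors, let $X$ be a finite space, and fix a map $X\to\Map^\otimes(F,G)$. Suppose that the induced map
\[G(c)\otimes X_+\to\Nat(F,G(c\otimes-))\]
is an equivalence for all $c\in\cat C$. Then
\[\Map_{\CAlg}(\SS^X,G(\mathbf 1))\simeq\Map^\otimes(F,G),\]
where $g$ corresponds to the composite $F\to G^X\simeq G\otimes\SS^X\xrightarrow{1\otimes g}G\otimes G(\mathbf 1)\to G$.
\end{prop}

\begin{proof}
Lax symmetric monoidal functors are commutative algebras for the Day convolution $\circledast$ \cite[Section 2.2.6]{HA}. The given family defines a map $\theta:G\circledast F\to G^X$ of commutative $G$-algebras. Its dual in $G$-modules, evaluated at $c$, is the map in the hypothesis. We apply Lemma \ref{lemm:dual} in the category of $G$-modules. The two spaces in the statement are the spaces of $G$-algebra maps to $G$ from $G\otimes\SS^X$ and from $G\circledast F$.
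\end{proof}

\subsection{Reduction to torsion-free rings}

\begin{lemm}\label{lemm:kan}
Let $C$ be the category of discrete pairs, rings or commutative rings. The functor $T$ is left Kan extended from the finitely generated free objects, both on $C$ and on its subcategory $C_0$ of torsion-free objects. Moreover, $\Nat(T,G)$ and $\Map^\otimes(T,G)$ are unchanged by restriction to $C_0$, for every $G$.
\end{lemm}

\begin{proof}
The category $C$ is a full subcategory of the nonabelian derived category of its finitely generated free objects. The latter consists of pairs or algebras in connective $\ZZ$-modules, or of simplicial commutative rings. On this larger category $T$ preserves sifted colimits, so it is left Kan extended from the finitely generated free objects \cite[Proposition 5.5.8.15]{HTT}. The same then holds on any full subcategory containing them. In particular $i_!i^*T\simeq T$, where $i:C_0\to C$ is the inclusion. This gives the claim for $\Nat$. Since $i$ is symmetric monoidal, so is $i_!$ for the Day convolution. The adjunction $i_!\dashv i^*$ thus lifts to commutative algebras, which gives the claim for $\Map^\otimes$.
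\end{proof}

\section{Cochains on the circle}\label{sec:circle}

In this section we study the functor $\Gamma(E)=\Map_{\CAlg}(\SS^\TT,E)$. It preserves limits. The functor $X\mapsto\Map_{\CAlg}(\SS^X,E)$ preserves finite products of finite spaces, so $\Gamma(E)$ is naturally a commutative group with a homomorphism from $\TT$. We put $\GG=\Gamma(\SS)$ and $\GG_p=\Gamma(\SS^\wedge_p)$.

\begin{prop}\label{prop:G}
\begin{enumerate}
\item The group $\GG_p$ is $1$-truncated with $\pi_0\cong\pi_1\cong\ZZ_p$, and $\pi_1\TT\to\pi_1\GG_p$ is the inclusion $\ZZ\subset\ZZ_p$.
\item The identity component of $\GG$ is $\TT$, and $\pi_0\GG\to\prod_p\pi_0\GG_p$ is an isomorphism.
\item The unit induces equivalences $\GG\simeq\Gamma(T(\ZZ))$ and $\GG_p\simeq\Gamma(T(\ZZ)^{tC_p})$. The second holds both for the usual and for the trivial action of $C_p$.
\end{enumerate}
\end{prop}

Parts (1) and (2) are known, see \cite{Man2} and \cite{Ram}. We recall the proof, since we need the maps as well as the groups. It uses two facts from $p$-adic homotopy theory. First, $\TT\to\Gamma(\overline{\FF}_p)$ is a $p$-completion \cite{Man1}. Second, the $E_\infty$ cotangent complex of $\FF_p^X$ over $\FF_p$ vanishes if $X$ is $p$-finite \cite[Section 2.4]{DAG}. It therefore vanishes for $\FF_p^\TT\simeq\operatorname{colim}_r\FF_p^{B\ZZ/p^r}$.

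\begin{lemm}\label{lemm:etale}
We have $\Gamma(\ZZ_p)\simeq\Gamma(\FF_p)$. If $E$ is a connective $E_\infty$ ring with $\pi_mE$ finite for $m>0$, then $\Gamma(E)\simeq\Gamma(\pi_0E)$. For any action of $C_p$ on such an $E$, we also have $\Gamma(E^{tC_p})\simeq\Gamma((\pi_0E)^{tC_p})$.
\end{lemm}

\begin{proof}
The cotangent complex $L$ of $\ZZ^\TT$ over $\ZZ$ vanishes modulo every prime, so it is rational. Let $E_0$ be an $E_\infty$ $\ZZ$-algebra, and let $I$ be an $E_0$-module with $\pi_*I$ killed by a positive integer. The fibers of $\Gamma(E_0\oplus I)\to\Gamma(E_0)$ have the form $\Map_{\ZZ^\TT}(L,I)$, so they are contractible. Hence $\Gamma$ inverts every pullback of the section $E_0\to E_0\oplus I$.

The maps $\ZZ/p^{r+1}\to\ZZ/p^r$ are such pullbacks. So are the maps $\tau_{\leq m}E\to\tau_{\leq m-1}E$, functorially in $E$, with $E_0=\pi_0E$ and $I=\Sigma^{m+1}\pi_mE$ \cite[Section 7.4.1]{HA}. The Tate construction is exact and lax symmetric monoidal, so it preserves pullbacks and trivial square-zero extensions. We conclude by passing to the limit, using (T5) for the last claim.
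\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:G}]
By the lemma, $\GG_p\simeq\Gamma(\FF_p)\simeq\Gamma(\overline{\FF}_p)^{h\ZZ}$, where $\ZZ$ acts through the Frobenius. The action on $\pi_1\Gamma(\overline{\FF}_p)=\ZZ_p$ fixes $\pi_1\TT$, so it is trivial. This gives (1).

Restriction along the summand $\SS^{-1}\subset\SS^\TT$ gives a natural map $\Gamma(E)\to\Omega^\infty\Sigma E$. It is an equivalence for rational $E$, since $\QQ^\TT$ is free on a class of degree $-1$. For $E=\Zh$, it induces on $\pi_1$ an additive endomorphism of $\Zh$ fixing $\ZZ$, which must be the identity. Applying $\Gamma$ to the arithmetic square of $\ZZ$, we find that $\GG\simeq\Gamma(\ZZ)$ is $1$-truncated, and we get an exact sequence
\[0\to\pi_1\GG\to\QQ\oplus\Zh\to\Zh\otimes\QQ\to\pi_0\GG\to\textstyle\prod_p\pi_0\GG_p\to0.\]
The map $\QQ\oplus\Zh\to\Zh\otimes\QQ$ is onto with kernel $\ZZ$, which gives (2).

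For (3), apply the lemma to $\SS$ and $T(\ZZ)$, which have the same $\pi_0$ and finite higher homotopy groups. Then use that $\SS^{tC_p}\simeq\SS^\wedge_p$, by Lin and Gunawardena \cite{Lin,Gun}.
\end{proof}

\begin{cons}\label{cons:rho}
Let $F$ be a lax symmetric monoidal functor to spectra with an action of $\TT$. For $g\in\GG$, we define
\[\rho_F(g):F\to F^\TT\simeq F\otimes\SS^\TT\xrightarrow{1\otimes g}F.\]
This extends the action of $\TT$ and commutes with equivariant transformations. Associativity of the action gives $\rho_F(gh)\simeq\rho_F(g)\rho_F(h)$, so $\rho_F(g)$ is invertible. Since $\TT$ is commutative, it acts on $F$ by equivariant maps, so $\rho_F(g)$ is itself equivariant. We write $\rho=\rho_T$.
\end{cons}

As usual, $\TT$ acts on $T^{tC_p}$ through the isomorphism $\TT\cong\TT/C_p$.

\begin{lemm}\label{lemm:conj}
We have $\rho(g)^{tC_p}\circ\varphi_p\simeq\varphi_p\circ\rho(g^p)$ in $\Map^\otimes(T,T^{tC_p})$, naturally in $g\in\GG$.
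\end{lemm}

\begin{proof}
The Tate construction commutes with $-\otimes\SS^\TT$, where $C_p$ acts trivially on the finite spectrum $\SS^\TT$. Thus $\rho(g)^{tC_p}$ is given by Construction \ref{cons:rho} for the action of $\TT$ on $T^{tC_p}$ obtained by functoriality. This action is the residual one, restricted along the quotient map $\TT\to\TT/C_p$. Under $\TT/C_p\cong\TT$ the quotient map is $z\mapsto z^p$. Hence $\rho(g)^{tC_p}\simeq\rho_{T^{tC_p}}(g^p)$, and we conclude because $\varphi_p$ is equivariant.
\end{proof}

\section{Operations on topological Hochschild homology}\label{sec:ops}

Let $k$ and $\cat V$ be as in Section \ref{sub:lin}. We treat two cases together. Either $\cat C$ is the category of associative algebras in $\cat V$ and $X=\TT$, or $\cat C$ is the category of pairs $(A,M)$ in $\cat V$ and $X$ is the trivial group. In both cases $X$ acts on $T$. For a $T(k)$-module $Y$, put $T_Y=Y\otimes_{T(k)}T$. This section is devoted to the following result.

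\begin{theo}\label{theo:ops}
The map $Y\otimes X_+\to\Nat(T,T_Y)$ given by the action of $X$ is an equivalence.
\end{theo}

Let $B_\bullet$ be the cyclic bar construction over $\SS$, viewed as a simplicial functor on $\cat C$. Then $\Nat(T,T_Y)$ is the totalization of $D^\bullet=\Nat(B_\bullet,T_Y)$. We start by computing $D^\bullet$.

In the first case, let $\Pi^n$ be the free monoid on $x_0,\dots,x_n$. In the second, let it be the pair formed by the free monoid on $x_1,\dots,x_n$ and the free biset on $x_0$. These form a cosimplicial object, which corepresents the cyclic bar construction in spaces. For $i\leq n$, the coface $d^i$ sends $x_i$ to $x_ix_{i+1}$ and renumbers the later letters. The coface $d^{n+1}$ sends $x_0$ to $x_{n+1}x_0$.

Let $K^n\subset|B^{cy}\Pi^n|$ be the union of the components in which each letter occurs exactly once. The cofaces preserve both $K^\bullet$ and its complement.

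\begin{lemm}\label{lemm:Dn}
There is an equivalence of semicosimplicial spectra $D^\bullet\simeq Y\otimes K^\bullet_+$.
\end{lemm}

\begin{proof}
The counit $\Sigma^\infty_+\Omega^\infty\to\id$ is multiplicative, so it gives a map of simplicial functors $\Sigma^\infty_+\Map_{\cat C}(k[\Pi^\bullet],-)\to B_\bullet$. By the Yoneda lemma and (T1), we get semicosimplicial maps
\begin{equation}\label{eq:ev}
D^\bullet\to T_Y(k[\Pi^\bullet])\simeq Y\otimes|B^{cy}\Pi^\bullet|_+\to Y\otimes K^\bullet_+.
\end{equation}
We show that the composite is an equivalence in each degree $n$.

Consider the functor $\cat C\to\cat V^{n+1}$ which sends $A$ to $(A,\dots,A)$, or $(A,M)$ to $(M,A,\dots,A)$. It has a left adjoint $L$, and \eqref{eq:adj} gives
\[D^n\simeq\Nat(V_0\otimes\dots\otimes V_n,T_Y\circ L).\]
For a right $A$-module $N$, the map of pairs $(k,N)\to(A,A\otimes_kN)$ induces an equivalence on $T$, by cyclic invariance. Thus we have, naturally in $A$ and in the $k$-module $W$,
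\begin{equation}\label{eq:free}
T_Y(A,A\otimes_kW\otimes_kA)\simeq Y\otimes_kW\otimes_kA.
\end{equation}
In the case of pairs this computes $T_Y\circ L$, with $W=V_0$ and $A$ the tensor algebra on $V_1\oplus\dots\oplus V_n$. In the case of algebras, $L(V_0,\dots,V_n)$ is the tensor algebra $A$ on $V=V_0\oplus\dots\oplus V_n$. We then apply \eqref{eq:free} to the natural cofiber sequence of bimodules $A\otimes_kV\otimes_kA\to A\otimes_kA\to A$, and obtain a cofiber sequence
\begin{equation}\label{eq:cof}
Y\otimes_kV\otimes_kA\to Y\otimes_kA\to T_Y(A).
\end{equation}
These constructions are $\NN^{n+1}$-graded, with $V_i$ placed in the weight given by the $i$-th basis vector. Write $T_Y\circ L=F\oplus F'$, where $F$ is the part of weight $(1,\dots,1)$.

The right side of \eqref{eq:free} for a free pair, and the first two terms of \eqref{eq:cof}, are sums of functors $Y\otimes_kV_{i_1}\otimes_k\dots\otimes_kV_{i_m}$ indexed by words. So $F$ is linear in each variable. We sort the words of the other weights into finitely many classes. A class is specified by the least $i$ which does not occur exactly once, and by whether this $i$ is absent or repeated. If $i$ is absent, the sum over the class is constant in $V_i$. If $i$ is repeated, the sum has the form $H(V_i,V_i)$, where $H$ uses its first argument for the first occurrence of $i$ and its second argument for the others. In either case the sum is negligible in $V_i$.

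By Lemma \ref{lemm:lin}, the functor $F'$ contributes nothing to $D^n$, and evaluation identifies $D^n$ with $F(k,\dots,k)=Y\otimes K^n_+$. This evaluation is the composite \eqref{eq:ev}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ops}]
In both cases, $O^n=\pi_0K^n$ is the set of cyclic words using each of $x_0,\dots,x_n$ once. For pairs, the components of $K^n$ are contractible because the biset is free. So $\pi_jD^\bullet\cong\pi_jY\otimes\ZZ[O^\bullet]$. For algebras, each component is equivariantly equivalent to $\TT$ by (T2), and the cofaces are equivariant. So there is an exact sequence of cochain complexes
\[0\to\pi_{j-1}Y\otimes\ZZ[O^\bullet]\to\pi_jD^\bullet\to\pi_jY\otimes\ZZ[O^\bullet]\to0.\]
By Lemma \ref{lemm:words}, in both cases the cohomology of $\pi_jD^\bullet$ is concentrated in degree $0$, where it is all of $\pi_jD^0$. The Bousfield--Kan spectral sequence therefore collapses, and $\Nat(T,T_Y)\to D^0$ is an equivalence. The composite $Y\otimes X_+\to D^0\simeq Y\otimes K^0_+$ is induced by the orbit map $X\to K^0$ of $x_0$, which is an equivalence.
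\end{proof}

\begin{coro}\label{coro:k}
For functors on $\cat C$, we have
\[\Nat(T,T)\simeq T(k)\otimes X_+\qquad\text{and}\qquad\Map^\otimes(T,T)\simeq\Map_{\CAlg}(\SS^X,T(k)).\]
In particular, on associative ring spectra, $\Nat(T,T)\simeq\SS[\TT]$ and $\Map^\otimes(T,T)\simeq\GG$.
\end{coro}

\begin{proof}
The first formula is the case $Y=T(k)$. By (T1), the cases $Y=T(c)$ with $c\in\cat C$ give the hypothesis of Proposition \ref{prop:mult}, hence the second formula.
\end{proof}

\section{The Frobenius}\label{sec:frob}

In this section, functors are defined on torsion-free associative rings.

\begin{theo}\label{theo:frob}
There is an equivalence $\GG_p\simeq\Map^\otimes(T,T^{tC_p})$ whose composite with $\GG\to\GG_p$ is $g\mapsto\varphi_p\rho(g)$.
\end{theo}

Recall that, for a spectrum $Y$ with $C_p$-action and a finite $C_p$-CW complex $K$, the map
\begin{equation}\label{eq:loc}
Y^{tC_p}\otimes K^{C_p}_+\to(Y\otimes K_+)^{tC_p}
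\end{equation}
is an equivalence. Indeed, the Tate construction is exact and kills free cells.

\begin{proof}
Let $Y$ be a $T(\ZZ)$-module in spectra with $C_p$-action. We view $Y^{tC_p}$ as a $T(\ZZ)$-module through $\varphi_p$. The Frobenius and the lax monoidal structure of the Tate construction give a natural map
\begin{equation}\label{eq:cartier}
Y^{tC_p}\otimes_{T(\ZZ)}T(A)\to\bigl(Y\otimes_{T(\ZZ)}T(A)\bigr)^{tC_p}.
\end{equation}
Suppose that $Y$ is bounded and that $A=\ZZ[\Pi]$ for a free monoid $\Pi$. By (T1) and (T2), the map \eqref{eq:cartier} is the map \eqref{eq:loc} for $K=|B^{cy}\Pi|$. Each component of $K$ is a finite $C_p$-complex with the homotopy type of a point or a circle. The corresponding summands of $Y\otimes K_+$ are thus uniformly bounded, so the Tate construction commutes with their sum. Hence \eqref{eq:cartier} is an equivalence in this case.

By Lemma \ref{lemm:kan}, the functor $\Nat(T,-)$ therefore inverts \eqref{eq:cartier} when $Y$ is bounded. Applying Theorem \ref{theo:ops} to $Y^{tC_p}$, we see that the map
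\[Y^{tC_p}\otimes\TT_+\to\Nat\bigl(T,(T_Y)^{tC_p}\bigr)\]
is an equivalence for bounded $Y$. If $Y$ is only connective, (T5) shows that both sides are the limit of their values at $\tau_{\leq m}Y$. So the map is an equivalence for $Y=T(B)$, for every $B$. This is the hypothesis of Proposition \ref{prop:mult} for $G=T^{tC_p}$ and the family $z\mapsto\varphi_p\circ z$. We conclude by Proposition \ref{prop:G}(3).
\end{proof}

\section{Commutative rings}\label{sec:comm}

In this section, $C$ is the category of torsion-free commutative rings, and tensor products of functors on $C$ are pointwise. Symmetric powers are not negligible, so the argument of Section \ref{sec:ops} does not apply. We will show instead that the higher weights do not contribute to multiplicative transformations.

Let $(G,\gamma,q)$ be one of the triples
\[(T,\id,1),\qquad(T^{tC_p},\varphi_p,p),\qquad(T_{\mathrm{triv}}^{tC_p},\can,1).\]
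In the last one, $C_p$ acts trivially and $\can:T\to T_{\mathrm{triv}}^{hC_p}\to T_{\mathrm{triv}}^{tC_p}$ is the canonical map. For a graded ring $S$, the splitting $T(S)=T(S)_q\oplus T(S)_{\neq q}$ induces a splitting $G(S)=G(S)_q\oplus G(S)_{\neq q}$, and $\gamma$ maps $T(S)_1$ to $G(S)_q$.

Let $|B^{cy}\NN|_+\to S^0$ be the characteristic function of the component of weight $w$. It gives an equivariant map $T(S[t])\simeq T(S)\otimes|B^{cy}\NN|_+\to T(S)$. We obtain a map
\[c_w:G(S[t])\to G(S),\]
which is $G(S)$-linear and natural in $S\in C$. It extracts the coefficient of $t^w$. For $f\in\Map^\otimes(U,G)$, we put
\[a_w(f)=c_w(f(t))\in\pi_0G(\ZZ).\]

The family $z\mapsto\gamma\circ z\circ\eta$ defines a map of commutative $G$-algebras $\theta:G\otimes U\to G^\TT$. Taking $G$-algebra maps to $G$, we get a map
\[\Theta:\Gamma(G(\ZZ))\to\Map^\otimes(U,G),\]
whose composite with $\GG\to\Gamma(G(\ZZ))$ is $g\mapsto\gamma\rho(g)\eta$.

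\begin{theo}\label{theo:comm}
If $a_q(f)$ is a unit, the fiber of $\Theta$ over $f$ is contractible.
\end{theo}

We need two lemmas. Write $B[V]=B\otimes_\ZZ\Sym V$, graded by the degree in $V$. The functor $V\mapsto B[V]$ is left adjoint to the forgetful functor from $C_{B/}$ to torsion-free abelian groups. By \eqref{eq:adj}, the dual of $G\otimes U$ in $G$-modules is given by
\begin{equation}\label{eq:dual}
(G\otimes U)^\vee(B)\simeq\Nat_{C_{B/}}(U,G)\simeq\Nat_V(V,G(B[V])).
\end{equation}
Here $G(B)$ acts by multiplication on the target. An element $b\in U(B)$ acts by precomposition on the middle term. By naturality, it acts on the last term through the $B$-algebra endomorphism $\sigma_b$ of $B[V]$ given by $v\mapsto bv$.

\begin{lemm}\label{lemm:weight}
The map $\theta^\vee$ identifies $G(B)\otimes\TT_+$ with the summand $\Nat_V(V,G(B[V])_q)$ of \eqref{eq:dual}.
\end{lemm}

\begin{proof}
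The map $\theta^\vee$ is adjoint to the composite
\[G(B)\otimes\TT_+\otimes V\to G(B)\otimes_{T(\ZZ)}T(\Sym V)_1\to G(B[V])_q,\]
whose second map is induced by $\gamma$. We claim that this second map is an equivalence for $V=\ZZ^r$. The part $K_w$ of weight $w$ of $|B^{cy}\NN^r|$ is a finite complex, and $K_1\cong(K_p)^{C_p}$. So the claim follows from (T1) for the first triple, and from (T1), (T2) and \eqref{eq:loc} for the other two.

The functor $V\mapsto V$ is left Kan extended from the groups $\ZZ^r$, so $\Nat_V(V,-)$ inverts the second map. The cyclic bar construction shows that $T(\Sym V)_1$ is additive in $V$. Its value at $\ZZ$ is $T(\ZZ)\otimes\TT_+$, and Lemma \ref{lemm:lin}(1) finishes the proof.
\end{proof}

For a functor $N$ on $C_{B/}$, let $N'(R)=N(R[t])$, and let $\iota:N\to N'$ be the natural map. Put $U^e=U\otimes U$. If $N$ is a $U^e$-module, then $N'$ is a $(U^e)'$-module. In particular $\delta=t\otimes1-1\otimes t$ acts on $N'$.

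\begin{lemm}\label{lemm:t}
Let $N$ be a $U^e$-module in $\Fun(C_{B/},\Sp)$. Suppose that there is a $U^e$-linear map $c:N'\to N$ such that $c\delta\iota$ is an equivalence. Then $\map_{U^e}(U,N)\simeq0$.
\end{lemm}

\begin{proof}
Postcomposition with $\iota$ factors as
\[\map_{U^e}(U,N)\to\map_{(U^e)'}(U',N')\to\map_{U^e}(U,N').\]
The second map commutes with $\delta$. The element $\delta$ acts by zero on the middle term, because its image in the algebra $U'$ is zero. Hence $\delta\iota$ induces zero on $\pi_*\map_{U^e}(U,-)$, and so does the equivalence $c\delta\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:comm}]
Put $P=G\otimes U$, and let $J$ be the fiber of $\theta$. We view $G$ as a $P$-algebra through $f$, and $P$ as a $U^e$-algebra through $f\otimes1$. Then $G\simeq P\otimes_{U^e}U$. The fiber of $\Theta$ over $f$ is the space of $G$-algebra maps $G^\TT\otimes_PG\to G$. The unit $G\to G^\TT\otimes_PG$ has fiber $J\otimes_{U^e}U$. By Lemma \ref{lemm:dual}, it suffices to show that the dual of this $G$-module vanishes. That is, we must show that $\map_{U^e}(U,J^\vee)\simeq0$ after restriction to $C_{B/}$, for every $B$.

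Let $N=\pi_jJ^\vee$. By Lemma \ref{lemm:weight},
\[N(R)=\pi_j\Nat_V(V,G(R[V])_{\neq q}),\]
and $r\otimes r'$ acts on it by $f(r)\sigma_{r'}$. The maps $c_q:G(R[V][t])\to G(R[V])$ respect the weight in $V$, so they induce $c:N'\to N$. This is a map of bimodules, since $c_q$ is natural and $G$-linear. The same two properties give
\[c\circ(t\otimes1)\circ\iota=a_q(f).\]
On the other hand, $(1\otimes t)\circ\iota$ is induced by the ring map $R[V]\to R[V][t]$, $v\mapsto tv$. This map is graded if the target is graded by the degree in $t$. Since $c_q$ factors through the part of $t$-degree $q$, the composite is null on $G(R[V])_{\neq q}$, naturally in $V$. Hence
\[c\circ(1\otimes t)\circ\iota=0.\]
Thus $c\delta\iota=a_q(f)$ is invertible, and Lemma \ref{lemm:t} gives $\map_{U^e}(U,\pi_jJ^\vee)\simeq0$ for all $j$.

Taking the limit over the Postnikov tower, we get $\map_{U^e}(U,\tau_{\geq-m}J^\vee)\simeq0$ for all $m$. So $\map_{U^e}(U,J^\vee)\simeq\map_{U^e}(U,\tau_{<-m}J^\vee)$. As $U$ is connective, this spectrum is concentrated in degrees $<-m$. This holds for every $m$, so the spectrum vanishes.
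\end{proof}

It remains to check the hypothesis of the theorem.

\begin{lemm}\label{lemm:poly}
Let $m=0$ or $m=p^2$. The projection is the only ring homomorphism $R\to R/m$ which is natural in $R\in C$.
\end{lemm}

\begin{proof}
Such a map is given by a polynomial $h\in(\ZZ/m)[t]$. Since $h(st)=h(s)h(t)$ and $h(1)=1$, its coefficients are orthogonal idempotents with sum $1$. So $h=t^w$, and $w>0$ since $h(0)=0$. For $w\geq2$, the greatest common divisor of the $\binom wi$ with $0<i<w$ is $1$ or a prime. Additivity therefore forces $w=1$.
\end{proof}

For the two Tate constructions, the truncation $T\to\pi_0T=U$ induces a map $G\to U^{tC_p}$. So $f$ induces a natural ring homomorphism $\bar f:R\to\pi_0R^{tC_p}=R/p$. The coefficient of $t^w$ in $\bar f(t)$ is the image of $a_w(f)$ in $\FF_p$.

\begin{lemm}\label{lemm:unit}
The element $a_q(f)$ is a unit for every $f$ in the case of the first two triples. For the third triple, it is a unit if $\bar f(t)=t$.
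\end{lemm}

\begin{proof}
For the first triple, $\pi_0f$ is the identity by Lemma \ref{lemm:poly}, so $a_1(f)=1$.

For the other two, an element of $\pi_0G(\ZZ)$ with nonzero image in $\FF_p$ is a unit. Indeed, it acts invertibly on each $(\pi_mT(\ZZ))^{tC_p}$, hence on $G(\ZZ)$ by (T5). This settles the third triple.

For the second, we use that $\pi_0T(\ZZ)^{tC_p}\cong\ZZ_p$. This holds because $\varphi_p$ identifies $T(\ZZ)^\wedge_p$ with the connective cover of $T(\ZZ)^{tC_p}$, by \cite{BM} for odd $p$ and \cite{Rog} for $p=2$. By (T2) and \eqref{eq:loc}, the summand $(T(\ZZ[t])_w)^{tC_p}$ of $G(\ZZ[t])$ vanishes if $p\nmid w$. If $w=pv$, the Frobenius identifies it with $G(\ZZ)\otimes_{T(\ZZ)}T(\ZZ[t])_v$, compatibly with the endomorphism $t\mapsto2t$.

The rational homotopy of $T(\ZZ[t])_v$ is the part of weight $v$ of $\Omega^*_{\QQ[t]}$. So $t\mapsto2t$ acts by $2^v$ on the rational homotopy of our summand. Since $f(2t)=2f(t)$, the component of $f(t)$ in weight $w$ is torsion for $w\neq p$. Hence $a_w(f)=0$ for $w\neq p$, and $\bar f(t)$ is a multiple of $t^p$. Setting $t=1$ gives $\bar f(t)=t^p$, so $a_p(f)$ is a unit.
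\end{proof}

Together with Theorem \ref{theo:comm} and Proposition \ref{prop:G}(3), this gives the following.

\begin{coro}\label{coro:comm}
On commutative rings, $\Theta$ gives equivalences $\GG\simeq\Map^\otimes(U,T)$ and $\GG_p\simeq\Map^\otimes(U,T^{tC_p})$.
\end{coro}

\section{Conclusion}\label{sec:concl}

We are ready to prove the theorems of the introduction. We identify $\HML$ with $T$ by means of $\epsilon$. By Lemma \ref{lemm:kan}, transformations out of $T$ may be computed on torsion-free objects.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Corollary \ref{coro:k} to pairs of torsion-free abelian groups, so that $X$ is a point. The space $\Map_{\CAlg}(\SS,T(\ZZ))$ is contractible, which gives (1). The equivalence $T(\ZZ)\simeq\Nat(T,T)$ is given by multiplication, so its inverse is evaluation at $1$. The units of $\pi_0T(\ZZ)=\ZZ$ are $\pm1$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
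Part (1) follows from Corollary \ref{coro:k}, Proposition \ref{prop:G}(3) and Construction \ref{cons:rho}. On commutative rings, (T4) and Corollary \ref{coro:comm} give
\[\Map^\otimes(T,T)\simeq\Map(\TT,\Map^\otimes(U,T))\simeq\Map(\TT,\GG).\]
Here $\rho(g)\psi^d$ corresponds to the loop $z\mapsto gz^d$. Since $\GG$ is a group with identity component $\TT$, these loops identify $\GG\times\ZZ$ with $\Map(\TT,\GG)$. The operations $\psi^{\pm1}$ are invertible. The others are not, because $\psi^d$ acts by $d$ on $\pi_1T(\ZZ[t])=\Omega^1_{\ZZ[t]}$.
\end{proof}

We turn to Theorem \ref{C}. By \cite[Construction IV.2.1]{NS}, a cyclotomic refinement amounts to an action of $\TT$ on the lax symmetric monoidal functor $T$, together with equivariant multiplicative transformations $\chi_p:T\to T^{tC_p}$ for all primes $p$. By Theorem \ref{B}, the identity component of the automorphism group of $T$ is $\TT$, on associative as well as on commutative rings. So every action is the restriction $T^{(d)}$ of the usual one along $z\mapsto z^d$, for some $d\in\ZZ$. We call $d$ its \emph{degree}.

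\begin{prop}\label{prop:degree}
A cyclotomic refinement has degree $-1$, $0$ or $1$.
\end{prop}

\begin{proof}
A refinement on associative rings restricts to one on commutative rings, so we work with the latter. Suppose that $d\neq0$ is divisible by a prime $p$. Then $C_p$ acts trivially on $T^{(d)}$, and $G=(T^{(d)})^{tC_p}$ is the functor in the third triple of Section \ref{sec:comm}. Put $f=\chi_p\eta:U\to G$.

Since $\chi_p$ is equivariant and $C_p$ acts trivially on its source, $f$ lifts to $G^{hC_p}$. Composing with the truncation, we see that $\bar f$ lifts to a natural ring homomorphism
\[R\to\pi_0(R^{tC_p})^{hC_p}\cong\pi_0R^{tC_{p^2}}=R/p^2,\]
where we use \cite[Lemma II.4.1]{NS}. So $\bar f(t)=t$ by Lemma \ref{lemm:poly}. By Lemma \ref{lemm:unit} and Theorem \ref{theo:comm}, the map $\Theta$ identifies the component $Z$ of $f$ in $\Map^\otimes(U,G)$ with a component of $\GG_p$. By Proposition \ref{prop:G}, we have $\pi_1Z=\ZZ_p$, and $Z$ contains $\can\circ\rho(g)\circ\eta$ for some $g\in\GG$.

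The circle acts on $Z$ through its action on $G$. We compute the class $\omega\in\pi_1Z$ of an orbit in two ways. As $\chi_p$ is equivariant, the orbit of $f$ is $z\mapsto\chi_p\circ z^d\circ\eta$, so $\omega$ is divisible by $d$. On the other hand, $\can:T^{(d/p)}\to G$ is equivariant. So the orbit of $\can\circ\rho(g)\circ\eta$ is $z\mapsto\can\circ\rho(z^{d/p}g)\circ\eta$, and $\omega=d/p$. This is not divisible by $d$ in $\ZZ_p$, a contradiction.
\end{proof}

\begin{prop}\label{prop:unique}
Let $(T,\chi)$ be a refinement of degree $1$, on associative or on commutative rings. The space of multiplicative cyclotomic transformations $(T,\varphi)\to(T,\chi)$ is nonempty and consists of equivalences. For $\chi=\varphi$ it is the discrete group $\Zh/\ZZ$.
\end{prop}

\begin{proof}
We first show that
\[\Map^\otimes(T,T)^{h\TT}\simeq\GG\qquad\text{and}\qquad\Map^\otimes(T,T^{tC_p})^{h\TT}\simeq\GG_p.\]
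On commutative rings this follows from (T4) and Corollary \ref{coro:comm}. On associative rings, Theorems \ref{B} and \ref{theo:frob} give these formulas before taking fixed points. For a $1$-truncated space $Z$ with $\TT$-action, the map $Z^{h\TT}\to Z$ is an inclusion of components, because $B\TT$ is simply connected. In our two cases every component contains an equivariant map, of the form $\rho(g)$ or $\varphi_p\rho(g)$. The formulas follow.

In particular every equivariant endomorphism of $T$ is invertible. The space in the statement is then the fiber over $\chi$ of the orbit map
\[o:\GG\to\textstyle\prod_p\GG_p,\qquad g\mapsto\bigl(\rho(g)^{tC_p}\circ\varphi_p\circ\rho(g)^{-1}\bigr)_p.\]
By Lemma \ref{lemm:conj}, this map is $g\mapsto(g^{p-1})_p$. The element $u=(p-1)_p$ is a unit of $\Zh=\prod_p\ZZ_p$. By Proposition \ref{prop:G}, the map $o$ is therefore bijective on $\pi_0$, and on $\pi_1$ it is the injection $\ZZ\to\Zh$, $n\mapsto nu$. So its fibers are nonempty and discrete, and the stabilizer of $\varphi$ is $\Zh/u\ZZ\cong\Zh/\ZZ$.
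\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{prop:degree}, a refinement with nontrivial action has degree $\pm1$. Reversal exchanges these two degrees. By Proposition \ref{prop:unique}, the refinement is thus equivalent to $\THH$ or to its reverse, and (3) holds.

On commutative rings, $\psi^{-1}$ is an equivariant equivalence $T^{(1)}\simeq T^{(-1)}$. So the reverse is equivalent to a refinement of degree $1$, hence to $\THH$. On associative rings the automorphism group $\GG$ of $T$ is commutative, so conjugation does not change the degree. The two refinements are then inequivalent.
\end{proof}

\appendix
\section{Cyclic words}\label{app}

We prove here the lemma used in Section \ref{sec:ops}. The argument is that of Markl \cite[Section 2]{Mar}, who works over a field of characteristic zero.

\begin{lemm}\label{lemm:words}
The cochain complex $\ZZ[O^\bullet]$, with differential $\sum_i(-1)^id^i$, is the direct sum of $\ZZ[O^0]=\ZZ$ and a contractible complex.
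\end{lemm}

\begin{proof}
Cut a cyclic word in $O^n$ just before $x_0$, and add a marker $x_{n+1}$ at the end. We get an ordering of $x_0,\dots,x_{n+1}$ which starts with $x_0$ and ends with $x_{n+1}$. In these terms, for every $0\leq i\leq n+1$, the coface $d^i$ replaces $x_i$ by $x_ix_{i+1}$ and renumbers the later letters.

Decompose the ordering into maximal blocks of the form $x_ix_{i+1}\cdots x_j$, and number the blocks from $1$ to $r$ in increasing order of their letters. The word is determined by the order in which the blocks appear, which we call its pattern, and by their lengths $\ell_1,\dots,\ell_r\geq1$. For a given pattern, all lengths occur. A coface preserves the pattern and increases one length by $1$. So the complex splits as a sum over patterns.

Let $\Lambda$ be the complex with a copy of $\ZZ$ in each degree $\ell\geq1$, and with differential $\sum_{i=0}^{\ell-1}(-1)^i$ in degree $\ell$. This differential is $1$ for odd $\ell$ and $0$ for even $\ell$, so $\Lambda$ is contractible. A pattern with $r\geq2$ blocks contributes a shift of $\Lambda^{\otimes r}$, which is contractible. The pattern with one block contributes the part of $\Lambda$ in degrees $\ell=n+2\geq2$. This is the sum of $\ZZ[O^0]$ and a contractible complex.
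\end{proof}

\begin{thebibliography}{FPSVW}

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014).

\bibitem[BM]{BM} M.~B\"okstedt and I.~Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque 226 (1994), 57--143.

\bibitem[FPSVW]{FPSVW} Z.~Fiedorowicz, T.~Pirashvili, R.~Schw\"anzl, R.~Vogt and F.~Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, Math. Ann. 303 (1995).

\bibitem[GGN]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Gun]{Gun} J.~H.~C.~Gunawardena, \emph{Segal's conjecture for cyclic groups of (odd) prime order}, J.~T.~Knight Prize Essay, Cambridge, 1980.

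\bibitem[HNS]{HNS} Y.~Harpaz, T.~Nikolaus and V.~Saunier, \emph{Trace methods for stable categories I: The linear approximation of algebraic K-theory}, arXiv:2411.04743.

\bibitem[HR]{HR} G.~Horel and M.~Ramzi, \emph{A multiplicative comparison of MacLane homology and topological Hochschild homology}, Ann. K-Theory 6 (2021); arXiv:2011.01620.

\bibitem[Kla]{Kla} A.~Klamt, \emph{The complex of formal operations on the Hochschild chains of commutative algebras}, J. Lond. Math. Soc. 91 (2015).

\bibitem[Lin]{Lin} W.-H.~Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton, 2009.

\bibitem[Lur11]{DAG} J.~Lurie, \emph{Derived Algebraic Geometry XIII: Rational and $p$-adic Homotopy Theory}, 2011.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

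\bibitem[Man01]{Man1} M.~Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem[Man06]{Man2} M.~Mandell, \emph{Cochains and homotopy type}, Publ. Math. IH\'ES 103 (2006).

\bibitem[Mar]{Mar} M.~Markl, \emph{Cohomology operations and the Deligne conjecture}, arXiv:math/0506170.

\bibitem[MSV]{MSV} J.~McClure, R.~Schw\"anzl and R.~Vogt, \emph{$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra}, J. Pure Appl. Algebra 121 (1997).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018), 203--409.

\bibitem[Pir]{Pir} T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988).

\bibitem[PW]{PW} T.~Pirashvili and F.~Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992), 81--98.

\bibitem[Ram]{Ram} M.~Ramzi, \emph{On endomorphisms of topological Hochschild homology}, arXiv:2503.04438.

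\bibitem[Rog]{Rog} J.~Rognes, \emph{Topological cyclic homology of the integers at two}, J. Pure Appl. Algebra 134 (1999).

\bibitem[Wah]{Wahl} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. 720 (2016); arXiv:1212.6498.

\end{thebibliography}
\end{document}
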